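\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\title{Uniform Syzygy Bounds and Koszulness for Invariants of Point Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmIntro}{Theorem}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\w}{\mathbf w}
\newcommand{\VV}{\mathcal V}
\newcommand{\git}{/\!\!/}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\begin{abstract}
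Let a complex reductive group $G$ act on an embedded projective variety $X$. Howard, Millson, Snowden, and Vakil raised the problem of bounding the degrees of the syzygies of the quotients $X^n\git G$ independently of $n$. We solve it with a bound that is linear in the homological degree: the $p$-th syzygies have degree $O(p)$, with a constant depending on neither $n$ nor the weights of the points. Consequently, one fixed Veronese re-embedding makes all of these quotients Koszul. The proof carries Berggren's decomposition of flows into layerings from tori to arbitrary reductive groups, and combines it with a resolution of the graph of the group action.
\end{abstract}

\maketitle

\section{Introduction}

The quotients $X^n\git G$, which parametrize $n$ ordered points on a projective variety $X$ up to a reductive group $G$, are among the oldest objects of invariant theory. They include the moduli spaces of points in projective space, the toric varieties of transportation polytopes, and the varieties whose Hilbert functions are stretched tensor product multiplicities.

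The case of points on the line is well understood. Kempe~\cite{Kempe} showed that the invariants of lowest degree generate the coordinate ring. Howard, Millson, Snowden, and Vakil~\cite{HMSV} determined the relations, and Hering and Howard~\cite{HH} showed that the ring is Koszul when all weights are even. In~\cite[\S1.7]{HMSV} it is proposed that the rings of $X^n\git G$ have general finiteness properties as $n$ varies, and it is observed that a coherence theorem would give universal degree bounds on their syzygies. Snowden~\cite{Snowden} proved a finiteness theorem for the syzygies of Segre varieties, where there is no group, and named the syzygies of $X^n\git G$ as a next problem.

The standard methods give bounds which grow with $n$. Derksen's bounds on syzygies of invariants~\cite{Derksen} involve the Krull dimension, as does the bound of Howard and McAllister~\cite{HM} on generators for points in projective space. The latter authors also showed that the Gelfand--Tsetlin degeneration, which is effective on the line, has generators of degree exponential in $n$ for points in the plane.

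In this article we prove universal bounds for all $X$, all $G$, and all homological degrees at once. The bounds are linear in the homological degree, which is what is needed to obtain Koszulness.

\subsection{Results}

We work over $\CC$. Let $R$ be an $\NN^q$-graded commutative $G$-algebra with $R_0=\CC$ which is generated by finite-dimensional representations $R_{e_1},\dots,R_{e_q}$, where the $e_l$ are the unit vectors. For a list $\w=(w_1,\dots,w_n)$ of nonzero elements of $\NN^q$, put
\[
R(\w):=\bigoplus_{k\ge0}\big(R_{kw_1}\otimes\dots\otimes R_{kw_n}\big)^G .
\]
If $q=1$ and $R$ is the homogeneous coordinate ring of an equivariantly embedded variety $X$, then $R(\w)$ is the coordinate ring of $X^n\git G$ with weights $\w$. We write $t_p^\Lambda(M)$ for the largest degree in which $\Tor_p^\Lambda(M,\CC)$ is nonzero.

\begin{thmIntro}[Theorem~\ref{thm:main}]\label{thm:i}
There is a constant $K=K(G,R)$ such that for all $n$, $\w$, and $p$,
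\[
t_p^{R(\w)}(\CC)\le Kp\qquad\text{and}\qquad t_p^{Q}(R(\w))\le 2Kp,
\]
where $Q$ is the graded polynomial ring on a minimal homogeneous generating set of $R(\w)$.
\end{thmIntro}

\begin{thmIntro}[Theorem~\ref{thm:koszul}]\label{thm:ii}
There is an integer $N=N(G,R)\ge1$ such that for all $n$, $\w$, and $d\ge1$, the ring $R(dN\w)$ is Koszul and has the Green--Lazarsfeld property $N_d$.
\end{thmIntro}

For connected $G$, both theorems apply to the rings $\bigoplus_k(V_{k\lambda_1}\otimes\dots\otimes V_{k\lambda_n})^G$ with constants depending on $G$ alone (Example~\ref{ex:flag}). Our constants are not explicit, and the proof needs characteristic zero.

Our starting point is an idea of Berggren~\cite{Berggren}. To triangulate a flow polytope with many sources, he first splits the sources into sources of netflow one. He then decomposes a flow into routes without regard to the netflow at the sinks, and regroups the routes into \emph{layerings}, each having one route from every source. Hall's theorem supplies layerings with the correct netflow at the sinks.

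In our setting the sources are the $n$ points, a layering is an element of degree one in a Segre product, and the condition at the sinks is $G$-invariance. An invariant need not be a polynomial in invariant layerings, and for nonabelian $G$ there is no basis of invariant monomials to which Hall's theorem could apply. We show that the regrouping still works up to a bounded error: every invariant is a polynomial in layerings whose highest weights are bounded independently of $n$. This controls the generators of a family of modules of covariants. We then resolve the truncations of these modules by members of the same family, and the linear bound follows by induction on $p$.

Section~\ref{sec:background} collects the background. Section~\ref{sec:layerings} develops layerings for a reductive group, and Section~\ref{sec:segre} bounds syzygies for powers of a projective space. Section~\ref{sec:general} passes to arbitrary $R$ and $\w$. Section~\ref{sec:special} compares our theorems with known cases.

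\section{Background}\label{sec:background}

In this section we recall the facts we need about graded resolutions and about representations. All algebras are commutative, all algebras and modules are finitely generated, and $\NN$ contains $0$.

\subsection{Degrees of syzygies}

Let $\Lambda$ be an $\NN$-graded algebra with $\Lambda_0=\CC$. We set $t_p^\Lambda(M)=-\infty$ if $\Tor^\Lambda_p(M,\CC)=0$. The algebra $\Lambda$ is generated in degrees at most $t_1^\Lambda(\CC)$, and it is \emph{Koszul} if $t_p^\Lambda(\CC)\le p$ for all $p$. It has \emph{property $N_d$} if it is generated by $\Lambda_1$ and $t_p^{\Sym\Lambda_1}(\Lambda)\le p+1$ for $1\le p\le d$. The long exact sequence of $\Tor$ gives the following.

\begin{lemma}\label{lem:tor}
Let $M$ be a graded $\Lambda$-module.
\begin{enumerate}
\item If $\dots\to M_1\to M_0\to M\to0$ is exact, then $t^\Lambda_p(M)\le\max_{0\le i\le p}t^\Lambda_{p-i}(M_i)$.
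\item If $M$ vanishes in degrees above $j$, then $t^\Lambda_p(M)\le j+t^\Lambda_p(\CC)$.
\end{enumerate}
\end{lemma}

We call a sequence as in (1) a \emph{resolution} of $M$ even if its terms are not free.

\begin{lemma}\label{lem:change}
Let $\Lambda\to\Lambda'$ be a finite homomorphism of graded algebras with $t_p^\Lambda(\Lambda')\le K(p+1)$ for all $p$. If a graded $\Lambda'$-module $M$ satisfies $t_p^\Lambda(M)\le j+Kp$ for all $p$, then $t_p^{\Lambda'}(M)\le j+Kp$ for all $p$.
\end{lemma}
\begin{proof}
We use induction on $p$, for all $M$ and $j$ together. The case $p=0$ is clear. Let $M'$ be the kernel of a minimal $\Lambda'$-free cover $F\to M$. For every $i$,
\[
t_i^\Lambda(M')\le\max\{t_i^\Lambda(F),\,t_{i+1}^\Lambda(M)\}\le(j+K)+Ki .
\]
Hence $t_p^{\Lambda'}(M)=t_{p-1}^{\Lambda'}(M')\le j+Kp$ for $p\ge1$.
\end{proof}

\begin{thm}[Backelin~\cite{Backelin}; see also~\cite{ERT}]\label{thm:backelin}
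Let $\Lambda$ be generated in degree one and let $d\ge1$. If $t_p^\Lambda(\CC)-1\le d(p-1)$ for all $p\ge2$, then the Veronese ring $\bigoplus_k\Lambda_{dk}$, graded by $k$, is Koszul.
\end{thm}

The next lemma is a form of the equivariant Gr\"obner basis argument of Cohen~\cite{Cohen}; see also~\cite{HS}.

\begin{lemma}\label{lem:higman}
Let $\Sigma$ be a finite alphabet and $Y$ a finite-dimensional vector space. For each word $\sigma$ in $\Sigma$, of any length $n$, let $I_\sigma$ be a proper homogeneous ideal of $P_\sigma:=\Sym(Y^{\oplus n})$. Suppose that every embedding of $\sigma$ as a subsequence of $\sigma'$ carries $I_\sigma$ into $I_{\sigma'}$. Then there is an integer $c\ge1$ with $t_i^{P_\sigma}(P_\sigma/I_\sigma)\le ci$ for all $\sigma$ and $i$.
\end{lemma}
\begin{proof}
Order the variables first by the copy of $Y$ and then by a fixed ordered basis of $Y$, and use the lexicographic order. The maps induced by embeddings of words commute with taking leading monomials. Regard a pair $(\sigma,u)$, with $u$ a monomial of $P_\sigma$, as a word in $\Sigma\times\NN^{\dim Y}$. Order this alphabet by equality on $\Sigma$ and componentwise on $\NN^{\dim Y}$. By Dickson's and Higman's lemmas~\cite{Higman}, the words are well-quasi-ordered by domination along a subsequence.

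Thus the pairs with $u\in\operatorname{in}(I_\sigma)$ have finitely many minimal elements. Let $c$ bound the degrees of their monomials. By the hypothesis, every $\operatorname{in}(I_\sigma)$ is generated in degrees at most $c$. The Taylor resolution gives the bound for $\operatorname{in}(I_\sigma)$, whose graded Betti numbers are at least those of $I_\sigma$.
\end{proof}

\subsection{Representations}\label{ssec:reps}

Weyl's polarization theorem and Hilbert's finiteness theorem give the following.

\begin{thm}[{Weyl; see~\cite[\S7.1]{KP}}]\label{thm:weyl}
Given finitely many irreducible representations of a reductive group $G$, there is a constant $D$ such that $\Sym(Y)^G$ is generated in degrees at most $D$ whenever $Y$ is a finite direct sum of copies of these representations.
\end{thm}

Now let $G$ be connected. Fix a maximal compact subgroup $G_c$, a maximal torus $T\subseteq G_c$, positive roots with half-sum $\rho$, and an invariant inner product on the Lie algebra of $G_c$. All representations carry $G_c$-invariant Hermitian forms. We write $t^\alpha$ for the value of a weight $\alpha$ at $t\in T$, and call linear combinations of these functions \emph{trigonometric polynomials}.

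Let $V_\lambda$ be the irreducible representation of highest weight $\lambda$, with character $\chi_\lambda$ and dual $V_{\lambda^*}$. For a representation $Y$, let $Y[\lambda]$ be its $V_\lambda$-isotypic component and put $Y_{\le r}:=\bigoplus_{|\lambda|\le r}Y[\lambda]$. We use three standard facts.
\begin{enumerate}
\item[(R1)] We have $|\lambda^*|=|\lambda|$, and all weights of $V_{\lambda_1}\otimes\dots\otimes V_{\lambda_s}$ have norm at most $|\lambda_1+\dots+\lambda_s|$. Hence if $V_\nu\subseteq V_\lambda\otimes V_\mu$, then $V_\lambda\subseteq V_\nu\otimes V_{\mu^*}$ and $|\lambda|\le|\nu|+|\mu|$.
\item[(R2)] The Casimir operator acts on $V_\lambda$ by $\kappa(\lambda):=|\lambda+\rho|^2-|\rho|^2$, and $|\lambda|^2\le\kappa(\lambda)\le(|\lambda|+|\rho|)^2$.
\item[(R3)] Put $\Delta(t):=\prod_{\alpha>0}(1-t^{-\alpha})$. Then $\Delta\chi_\lambda=\sum_{u}\operatorname{sgn}(u)\,t^{u(\lambda+\rho)-\rho}$, summed over the Weyl group. Every exponent here has norm at least $|\lambda|-|\rho|$.
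\end{enumerate}

\section{Layerings for a Reductive Group}\label{sec:layerings}

We now decompose invariants of a Segre product into layerings of bounded type. We first treat products of two layerings, and then rebalance longer products two factors at a time.

Fix a finite set $\VV$ of representations of $G$. For $U_1,\dots,U_n\in\VV$, the \emph{Segre product} is the algebra $A$ with $A_k:=\Sym^kU_1\otimes\dots\otimes\Sym^kU_n$. It is generated by $E:=A_1$. All constants in this section depend only on $G$ and $\VV$. We assume that $G$ is connected until Corollary~\ref{cor:gen}.

\begin{defn}
A \emph{layering of type $\lambda$} is an element of $E[\lambda]$.
\end{defn}

\begin{example}
Let $G=\SL_2$ and $U_1=U_2=U_3=\CC^2$. There is no nonzero invariant layering, but the product of determinants $[12][23][31]$ lies in $A_2^G$. So some nonzero types must be allowed.
\end{example}

\subsection{Splitting into two layerings}

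The next lemma takes the place of Hall's theorem. The function $\varphi$ in it is the characteristic function of the weight of a random layering dividing a quadratic monomial of weight zero.

\begin{lemma}\label{lem:fourier}
Let $\Gamma$ be a finite set of weights. There is a real trigonometric polynomial $\Psi$, divisible by $\Delta$, such that $\int_T\varphi\Psi>0$ for every $n$ and every function
\begin{equation}\label{eq:phi}
\varphi(t)=\prod_{i=1}^n\frac{t^{\alpha_i}+t^{\beta_i}}2\qquad\text{with }\alpha_i-\beta_i\in\Gamma\text{ and }\sum_i(\alpha_i+\beta_i)=0 .
\end{equation}
\end{lemma}
\begin{proof}
Write $(\exp\theta)^\alpha=e^{\sqrt{-1}\,\alpha(\theta)}$. Then $\varphi(\exp\theta)=\prod_i\cos\big((\alpha_i-\beta_i)(\theta)/2\big)$. So $\varphi$ is real, and it is positive on the open set $O:=\exp\{\theta:|\gamma(\theta)|<\pi\text{ for all }\gamma\in\Gamma\}$. Also $|\varphi|$ is a product of functions $f_\gamma(t):=|1+t^\gamma|/2$ with $\gamma\in\Gamma$. Fix an open neighborhood $O_1$ of $1$ whose closure lies in $O$.

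We claim that each $t_0\in T$ has an open neighborhood $O'$ and a torsion point $\tau\in T$ with
\begin{equation}\label{eq:dom}
\tau^{-1}O'\subseteq O_1\qquad\text{and}\qquad f_\gamma(t)\le f_\gamma(\tau^{-1}t)\quad\text{for all }t\in O',\ \gamma\in\Gamma .
\end{equation}
Let $\Gamma_0:=\{\gamma\in\Gamma:t_0^\gamma=1\}$, and choose $\epsilon>0$ with $f_\gamma(t_0)<1-\epsilon$ for $\gamma\in\Gamma\setminus\Gamma_0$. Let $O_2$ be the set of points of $O_1$ at which every $f_\gamma$ exceeds $1-\epsilon$. The common kernel of $\Gamma_0$ is a closed subgroup of $T$ containing $t_0$, and its torsion points are dense in it. Choose such a torsion point $\tau$ with $t_0\in\tau O_2$, and put
\[
O':=\{t\in\tau O_2\ :\ f_\gamma(t)<1-\epsilon\text{ for all }\gamma\in\Gamma\setminus\Gamma_0\}.
\]
The inequality in~\eqref{eq:dom} is an equality for $\gamma\in\Gamma_0$ and is strict for the other $\gamma$. This proves the claim.

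Cover $T$ by finitely many such neighborhoods, say $L$ of them, and let $s$ be a common multiple of the orders of the corresponding torsion points. The nonzero trigonometric polynomial $h(t):=|\Delta(t^s)|^2$ is nonnegative, divisible by $\Delta$, and invariant under translation by these points. By~\eqref{eq:dom},
\[
\int_T|\varphi|h\le L\int_{O_1}\varphi h .
\]
By the Stone--Weierstrass theorem there is a trigonometric polynomial $b\ge0$ with $b\ge1$ on $O_1$ and $b\le1/(2L)$ outside $O$. Then $\Psi:=bh$ does not depend on $\varphi$, and
\[
\int_T\varphi\Psi\ \ge\ \int_{O_1}\varphi h-\frac1{2L}\int_T|\varphi|h\ \ge\ \frac12\int_{O_1}\varphi h\ >\ 0.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:two}
There is a constant $r_0$ such that $A_2^G\subseteq E_{\le r_0}\cdot E_{\le r_0}$.
\end{prop}
\begin{proof}
Let $\Gamma$ consist of all differences of two weights of a member of $\VV$, and let $\Psi=\Delta\Psi_1$ be given by Lemma~\ref{lem:fourier}. Let $r_0$ be $|\rho|$ plus the largest norm of an exponent of $\Psi_1$.

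Identify $A_2$ with the subspace of $E\otimes E=\bigotimes_i(U_i\otimes U_i)$ which is symmetric in each pair $U_i\otimes U_i$. Multiplication becomes the orthogonal projection $\pi$ onto $A_2$. If the proposition fails, then some nonzero $f\in A_2^G$ is orthogonal to $\pi(H)$, where $H:=(E_{\le r_0}\otimes E_{\le r_0})^G$. Since $\pi f=f$, it is orthogonal to $H$. We compute
\[
\varphi_f(g):=\langle(g\otimes1)f,f\rangle\qquad(g\in G_c)
\]
in two ways.

First, $f$ is a sum of vectors $f_\lambda\in(E[\lambda]\otimes E[\lambda^*])^G$ with $|\lambda|>r_0$, and $\varphi_f=\sum_\lambda\varphi_{f_\lambda}$. Each $\varphi_{f_\lambda}$ is a sum of matrix coefficients of $V_\lambda$. It is a class function because $f_\lambda$ is invariant, so it is a multiple of $\chi_\lambda$. By (R3) and the choice of $r_0$, we get $\int_T\varphi_f\Psi=0$.

Second, choose an orthonormal weight basis of each $U_i$. The monomials in these bases, suitably scaled, form an orthonormal basis of $A_2$. For $t\in T$, the operator $\pi\circ(t\otimes1)$ on $A_2$ is diagonal in this basis. Its eigenvalue on a monomial whose two factors from $U_i$ have weights $\alpha_i,\beta_i$ is $\prod_i(t^{\alpha_i}+t^{\beta_i})/2$. Only monomials of total weight zero occur in $f$. So $\varphi_f|_T$ is a nonempty sum of positive multiples of functions~\eqref{eq:phi}, and $\int_T\varphi_f\Psi>0$. This is a contradiction.
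\end{proof}

To split a covariant, we attach extra factors which absorb its type.

\begin{prop}\label{prop:half}
There is a constant $r_1$ such that for every dominant weight $\nu$ we have $A_2[\nu]\subseteq E_{\le r}\cdot E_{\le r}$, where $r=|\nu|/2+r_1$.
\end{prop}
\begin{proof}
Fix a finite generating set of the monoid of dominant weights. Write $\nu^*=2\eta+\zeta$, where $\eta=\omega_1+\dots+\omega_s$ is a sum of generators and $\zeta$ is a sum of distinct generators. There are finitely many possibilities for $\zeta$. Let $A'$ be the Segre product formed from $V_{\omega_1},\dots,V_{\omega_s}$ and $V_\zeta\oplus\CC$, and put $E':=A'_1$. If $v_\omega$ denotes a highest weight vector of $V_\omega$, then $v_{\omega_1}^2\otimes\dots\otimes v_{\omega_s}^2\otimes(v_\zeta\cdot1)$ generates a copy of $V_{\nu^*}$ in $A'_2$.

Let $(f_u)$ be a basis of a copy of $V_\nu$ in $A_2$, and let $(f'_u)$ be the dual basis of this copy of $V_{\nu^*}$. Then $F:=\sum_uf_u\otimes f'_u$ is an invariant of degree two in a larger Segre product. Its factors belong to a finite set which does not depend on $\nu$; let $r_0$ be the constant of Proposition~\ref{prop:two} for that set. Put $r_1:=r_0+2\max|\zeta|$.

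By (R1), all weights of $E'$ have norm at most $|\eta|+|\zeta|\le|\nu|/2+2|\zeta|$, and therefore $(E\otimes E')_{\le r_0}\subseteq E_{\le r}\otimes E'$. Proposition~\ref{prop:two} now gives $F\in(E_{\le r}\cdot E_{\le r})\otimes A'_2$. So every $f_u$ lies in $E_{\le r}\cdot E_{\le r}$.
\end{proof}

\subsection{Rebalancing many layerings}

\begin{prop}\label{prop:many}
There is a constant $r_2$ such that $A_k^G\subseteq(E_{\le r_2})^k$ for all $k\ge1$.
\end{prop}
\begin{proof}
Choose $r_2\ge0$ so that
\begin{equation}\label{eq:r2}
\big(\sqrt s/2+r_1+|\rho|\big)^2<s/2\qquad\text{whenever }s>r_2^2 .
\end{equation}
The space $A_k^G$ is the sum of the finitely many nonzero spaces $(E[\lambda_1]\cdots E[\lambda_k])^G$. Call $\sum_j\kappa(\lambda_j)$ the \emph{energy} of the tuple $(\lambda_1,\dots,\lambda_k)$. It suffices to show that if some $|\lambda_j|$ exceeds $r_2$, then the space lies in the sum of those of smaller energy. We may assume $|\lambda_1|>r_2$.

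Our space is the image of $H:=(E[\lambda_1]\otimes\dots\otimes E[\lambda_k])^G$. Let $(\xi_a)$ be an orthonormal basis of the Lie algebra of $G_c$, let $\xi_a^{(j)}$ denote its action on the $j$-th factor, and put $\Omega_j:=-\sum_a\xi_a^{(1)}\xi_a^{(j)}$. These operators are self-adjoint and commute with $G$, so they preserve $H$. We have $\Omega_1=\kappa(\lambda_1)$, and $\sum_j\xi_a^{(j)}$ kills $H$. Hence
\[
\Omega_2+\dots+\Omega_k=-\kappa(\lambda_1)<0\qquad\text{on }H .
\]
It follows that $H$ is spanned by eigenvectors of the various $\Omega_j$, $j\ge2$, with negative eigenvalues. Indeed, a vector $v\in H$ orthogonal to all of them has $\langle\Omega_jv,v\rangle\ge0$ for all $j\ge2$, and so is zero.

Let $v$ be such an eigenvector of $\Omega_j$, and put $s:=\kappa(\lambda_1)+\kappa(\lambda_j)>r_2^2$. On the component of type $\nu$ of $E[\lambda_1]\otimes E[\lambda_j]$, the operator $2\Omega_j$ acts by $\kappa(\nu)-s$. So $v$ involves only types with $|\nu|^2\le\kappa(\nu)<s$. By Proposition~\ref{prop:half}, the image of $v$ in $A_k$ lies in
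\[
E_{\le r}\cdot E_{\le r}\cdot\prod_{i\ne1,j}E[\lambda_i],\qquad r=\sqrt s/2+r_1 .
\]
By (R2) and~\eqref{eq:r2}, each type $\mu$ in $E_{\le r}$ has $\kappa(\mu)<s/2$. Applying the Reynolds operator places the image of $v$ in the sum of the spaces of smaller energy.
\end{proof}

\begin{cor}\label{cor:gen}
Let $G$ be any reductive group. There is an integer $D=D(G,\VV)\ge1$ such that $A^G$ is generated in degrees at most $D$.
\end{cor}
\begin{proof}
If $G$ is connected, Proposition~\ref{prop:many} and reductivity show that $\Sym(E_{\le r_2})^G\to A^G$ is surjective. Only finitely many dominant weights have norm at most $r_2$, so Theorem~\ref{thm:weyl} applies. In general, let $D^\circ$ be the bound for the identity component $G^\circ$. Noether's bound for the finite group $G/G^\circ$ acting on $A^{G^\circ}$ gives $D=|G/G^\circ|\,D^\circ$.
\end{proof}

\section{Syzygies in Segre Generality}\label{sec:segre}

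In this section we bound syzygies for powers of a projective space. As in the work of Conca, Herzog, Trung, and Valla on diagonal subalgebras~\cite{CHTV}, we treat a family of modules together and resolve them by one another.

Fix a reductive group $G$ and a representation $V$. All constants in this section depend only on $G$ and $V$. For $n\ge1$, give $S:=\Sym(V^{\oplus n})$ its $\ZZ^n$-grading. Put $\one:=(1,\dots,1)$ and $\|a\|:=a_1+\dots+a_n$. For a $\ZZ^n$-graded $G$-equivariant $S$-module $F$, let
\[
F^\natural:=\bigoplus_{k\ge0}(F_{k\one})^G .
\]
This is an exact functor to graded modules over $B:=S^\natural$. Let $D$ be the constant of Corollary~\ref{cor:gen} for $\VV=\{V\oplus\CC\}$, and set
\[
m:=D\cdot D!,\qquad\Lambda:=\bigoplus_{l\ge0}B_{lm}.
\]
The ring $\Lambda$ keeps the grading of $B$.

\subsection{Modules of covariants}

\begin{defn}
For $a\in\NN^n$, define the $B$-module
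\[
M(a):=\bigoplus_{k\ge0}\big(S_{k\one-a}\otimes V^{\otimes\|a\|}\big)^G .
\]
A graded $\Lambda$-module has \emph{level at most $\ell$} if it is a direct summand of a finite direct sum of modules $M(a)$ with $\|a\|\le\ell$.
\end{defn}

\begin{lemma}\label{lem:modgen}
We have $M(a)_{k+m}=M(a)_k\,B_m$ whenever $k\ge2D\|a\|+m$. In particular, $\Lambda$ is generated by $B_m$.
\end{lemma}
\begin{proof}
Let $A$ be the Segre product formed from the $n+\|a\|$ representations $V\oplus\CC z_i$, where $G$ fixes each $z_i$. Give it an auxiliary grading by $\NN^{n+\|a\|}$, recording the exponent of $z_i$ for $i\le n$ and the degree in $V$ for $i>n$. The part of $A^G$ of auxiliary degree zero is $B$, and the part of auxiliary degree $(a,1,\dots,1)$ is $M(a)$. By Corollary~\ref{cor:gen}, the algebra $A^G$ has generators of degree at most $D$, which we may take homogeneous for both gradings. A product of generators with auxiliary degree $(a,1,\dots,1)$ has at most $2\|a\|$ factors outside $B$. So $B$ is generated in degrees at most $D$, and $M(a)$ is generated over $B$ in degrees at most $2D\|a\|$.

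A product of generators of $B$ of total degree at least $m$ contains $D!/j$ generators of degree $j$ for some $j\le D$, and so has a subproduct of degree $D!$. If its degree is at least $2m$, we may remove $D$ such subproducts in turn. Hence $B_{k+m}=B_kB_m$ for $k\ge m$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:quot}
Let $I\subsetneq S$ be a $G$-stable $\ZZ^n$-graded ideal with $t_i^S(S/I)\le ei$ for all $i$. Then $(S/I)^\natural$ has a resolution whose zeroth term is $B$ and whose $i$-th term has level at most $ei$.
\end{lemma}
\begin{proof}
By complete reducibility, the minimal multigraded free resolution of $S/I$ can be chosen equivariantly, with $i$-th term $S\otimes\Tor^S_i(S/I,\CC)$. The Koszul complex shows that $\Tor^S_i(S/I,\CC)_b$ is a subquotient of $(\bigwedge^iS_1\otimes S)_b$. So it is a direct summand of a sum of copies of $V^{\otimes\|b\|}$, and it vanishes unless $b\in\NN^n$ and $\|b\|\le ei$. Now apply $\natural$.
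\end{proof}

\subsection{Resolving truncations via the graph of the action}

The point of the next proposition is that the levels in the resolution depend on neither $a$ nor $j$.

\begin{prop}\label{prop:trunc}
There is an integer $c\ge1$ such that for all $n$, $a$, and $j$, the submodule $M(a)_j\,\Lambda$ of $M(a)$ has a resolution
\[
\dots\to M_2(-j)\to M_1(-j)\to M_0(-j)\to M(a)_j\,\Lambda\to0
\]
in which $M_0$ is a direct sum of copies of $\Lambda$ and $M_i$ has level at most $ci$. Here $(-j)$ raises degrees by $j$.
\end{prop}
\begin{proof}
View $S\otimes S$ as the ring of polynomials in $x,y\in(V^*)^n$. The torus $(\CC^*)^n$ scales the $n$ vectors, and this commutes with the diagonal action of $G$. Define
\[
J_n:=\{f\in S\otimes S\ :\ f(\tau gy,\,y)=0\text{ for all }\tau\in(\CC^*)^n,\ g\in G,\ y\in(V^*)^n\}.
\]
This ideal is proper, $(\ZZ^n\times\ZZ^n)$-graded, and $(G\times G)$-stable. Every injection $[n]\to[n']$ carries $J_n$ into $J_{n'}$. Lemma~\ref{lem:higman}, with one letter and $Y=V\oplus V$, gives $c$ such that the $i$-th term $F_i$ of the minimal free resolution of $(S\otimes S)/J_n$ is generated in total degrees at most $ci$. We choose this resolution equivariantly. Then $F_0=S\otimes S$. As in Lemma~\ref{lem:quot}, each $F_i$ is a direct summand of a sum of modules
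\begin{equation}\label{eq:terms}
\big(S(-b')\otimes V^{\otimes\|b'\|}\big)\otimes\big(S(-b)\otimes V^{\otimes\|b\|}\big),\qquad b',b\in\NN^n,\quad\|b'\|+\|b\|\le ci .
\end{equation}

Let the first copy of $G$ act on $U:=V^{\otimes\|a\|}$, and let the second act trivially. Consider the exact functor
\[
\Phi(F):=\bigoplus_{l\ge0}\big(F_{(j\one-a,\ lm\one)}\otimes U\big)^{G\times G},
\]
where the $l$-th summand has degree $j+lm$ and $\Lambda$ acts through the second copy of $S$. It sends~\eqref{eq:terms} to a finite direct sum of copies of $\bigoplus_lM(b)_{lm}$, with degrees raised by $j$. The $\Lambda$-module $\bigoplus_lM(b)_{lm}$ is a direct summand of $M(b)$. Also $\Phi(F_0)=M(a)_j\otimes\Lambda$. So $\Phi(F_\bullet)$ is a resolution of $\Phi((S\otimes S)/J_n)$ of the required form.

It remains to show that $\Phi(J_n)$ is the kernel of the multiplication map $M(a)_j\otimes\Lambda\to M(a)_j\,\Lambda$. An element of $M(a)_j\otimes\Lambda$ is a $U$-valued polynomial $f(x,y)$ which is $G$-equivariant and of multidegree $j\one-a$ in $x$. Its image under multiplication is $f(y,y)$, and
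\[
f(\tau gy,\,y)=\tau^{j\one-a}\,g\cdot f(y,y).
\]
Hence $f\in J_n\otimes U$ if and only if $f(y,y)=0$.
\end{proof}

\begin{thm}\label{thm:segre}
Put $K_0:=2Dc+2m$. For all $p\ge0$ we have $t_p^\Lambda(\CC)\le K_0p$, and
\[
t_p^\Lambda(M)\le2D\ell+2m+K_0p\qquad\text{for every $M$ of level at most $\ell$}.
\]
\end{thm}
\begin{proof}
We use induction on $p$. Suppose that a module $M'$ has a resolution of the form in Proposition~\ref{prop:trunc}, with shift $j$. The zeroth term is free and generated in degree $j$, so it contributes at most $j$ to the bound of Lemma~\ref{lem:tor}(1). For $1\le i\le p$, the induction hypothesis shows that the $i$-th term contributes at most
\[
j+2Dci+2m+K_0(p-i)\le j+K_0p .
\]
Therefore
\begin{equation}\label{eq:step}
t_p^\Lambda(M')\le j+K_0p .
\end{equation}
For $p=0$ this uses no induction hypothesis.

Apply Lemma~\ref{lem:quot} to the homogeneous maximal ideal of $S$, with $e=1$, and keep only the degrees divisible by $m$. This gives such a resolution of $\CC$ with $j=0$. So $t_p^\Lambda(\CC)\le K_0p$.

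For the second bound we may take $M=M(a)$. Put $j_0:=2D\|a\|+m$. By Lemma~\ref{lem:modgen},
\[
M_{\ge j_0}=\bigoplus_{j=j_0}^{j_0+m-1}M_j\,\Lambda ,
\]
where subscripts now denote degrees. Proposition~\ref{prop:trunc} and~\eqref{eq:step} give $t_p^\Lambda(M_{\ge j_0})\le j_0+m+K_0p$. Lemma~\ref{lem:tor}(2) gives the same bound for $M/M_{\ge j_0}$. Hence it holds for $M$.
\end{proof}

\section{Syzygies in Full Generality via Splitting of Points}\label{sec:general}

We return to a general algebra $R$ and general weights. We state the results and two examples first, and then give the proofs.

\subsection{Statements and examples}

Let $G$ be a reductive group. As in the introduction, let $R$ be an $\NN^q$-graded $G$-algebra with $R_0=\CC$, generated by the representation $V:=R_{e_1}\oplus\dots\oplus R_{e_q}$.

\begin{thm}\label{thm:main}
There is an integer $K=K(G,R)$ such that $t_p^{R(\w)}(\CC)\le Kp$ and $t_p^Q(R(\w))\le2Kp$ for all $n$, $\w$, and $p$. Here $Q$ is the graded polynomial ring on a minimal homogeneous generating set of $R(\w)$.
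\end{thm}

\begin{thm}\label{thm:koszul}
There is an integer $N=N(G,R)\ge1$ such that $R(dN\w)$ is Koszul and has property $N_d$ for all $n$, $\w$, and $d\ge1$.
\end{thm}

Linear growth in $p$ is the best possible, since a nonzero $p$-th syzygy has degree at least $p$.

\begin{example}\label{ex:flag}
Let $G$ be connected, and let $\omega_1,\dots,\omega_q$ generate its monoid of dominant weights. Put $R_{(u_1,\dots,u_q)}:=V_{u_1\omega_1+\dots+u_q\omega_q}$, with the Cartan product. Then the rings $R(\w)$ include all the rings $\bigoplus_k(V_{k\lambda_1}\otimes\dots\otimes V_{k\lambda_n})^G$ with nonzero $\lambda_i$. So $K$ and $N$ can be chosen to depend on $G$ alone for all quotients of products of flag varieties.
\end{example}

\begin{example}
The hypothesis on the degrees of the generators of $R$ cannot be dropped. Let $R=\CC[z,x,y]$ with degrees $1,2,2$, and let $G=\CC^*$ act with weights $1,1,-1$. For odd $n$, the tensor product of $(n-1)/2$ copies of $zx^n$ and $(n+1)/2$ copies of $zy^n$ is an invariant monomial of degree $2n+1$ in $R(1,\dots,1)$. A monomial divisor of even degree $2j$ contains no $z$, so it has weight $-j$. Any factorization into two monomials has a factor of even degree. Hence this invariant is a minimal generator.
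\end{example}

\subsection{Proving Theorems~\ref{thm:main} and~\ref{thm:koszul}}

We replace a weighted point by several coincident points of weight one. This corresponds to the augmentations of~\cite{Berggren} and to the reduction to unit weights in~\cite{HMSV}.

\begin{lemma}\label{lem:split}
There is an integer $e=e(R)$ such that every $R(\w)$ is isomorphic to $(S/I)^\natural$, where $S=\Sym(V^{\oplus n'})$ for some $n'$, and $I$ is a proper $G$-stable multigraded ideal with $t_i^S(S/I)\le ei$ for all $i$.
\end{lemma}
\begin{proof}
For a word $\sigma=(l_1,\dots,l_s)$ in $[q]$, let $I_\sigma$ be the kernel of the homomorphism
\[
P_\sigma=\Sym(V^{\oplus s})\to R[z_1,\dots,z_s]
\]
which sends $v$ in the $i$-th copy of $V$ to $z_i$ times the projection of $v$ to $R_{e_{l_i}}$. These ideals satisfy the hypothesis of Lemma~\ref{lem:higman}; let $e$ be the resulting constant. Since $V$ generates $R$, we have $(P_\sigma/I_\sigma)_{k\one}\cong R_{kw}$ for $w=e_{l_1}+\dots+e_{l_s}$, compatibly with multiplication and with $G$. Choose a word $\sigma_i$ for each $w_i$, and put $S/I:=\bigotimes_iP_{\sigma_i}/I_{\sigma_i}$. Then $(S/I)^\natural\cong R(\w)$, and the K\"unneth formula gives the bound.
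\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use Lemma~\ref{lem:split} and the notation of Section~\ref{sec:segre}, and put $K:=\max\{K_0,2De\}$. By Lemma~\ref{lem:quot}, Lemma~\ref{lem:tor}(1), and Theorem~\ref{thm:segre},
\begin{equation}\label{eq:over}
t_p^\Lambda(R(\w))\le\max_{0\le i\le p}\big(2Dei+2m+K_0(p-i)\big)\le K(p+1).
\end{equation}
Also $t_p^\Lambda(\CC)\le Kp$. Lemma~\ref{lem:change} gives $t_p^{R(\w)}(\CC)\le Kp$.

In particular the variables of $Q$ have degree at most $K$, so $t_p^Q(\CC)\le Kp$. Consider the change of rings spectral sequence
\[
E^2_{i,j}=\Tor_i^{R(\w)}(\CC,\CC)\otimes\Tor_j^Q(R(\w),\CC)\ \Longrightarrow\ \Tor^Q_{i+j}(\CC,\CC).
\]
No differential leaves position $(0,p)$, and those entering it come from the positions $(i,p-i+1)$ with $2\le i\le p+1$. Thus
\[
t_p^Q(R(\w))\le\max\Big\{Kp,\ \max_{2\le i\le p+1}\big(Ki+t^Q_{p-i+1}(R(\w))\big)\Big\}.
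\]
Since $t_0^Q(R(\w))=0$, induction on $p$ gives $t_p^Q(R(\w))\le2Kp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:koszul}]
The ring $\Lambda':=\bigoplus_lR(\w)_{lm}$ is a quotient of $\Lambda$, so it is generated in degree $m$ by Lemma~\ref{lem:modgen}. It is also a direct summand of the $\Lambda$-module $R(\w)$. So~\eqref{eq:over} and Lemma~\ref{lem:change} give $t_p^{\Lambda'}(\CC)\le Kp$. Dividing degrees by $m$, we find that $R(m\w)$ is generated in degree one and has $t_p^{R(m\w)}(\CC)\le Kp\le2K(p-1)$ for $p\ge2$. Put $N:=2Km$. By Theorem~\ref{thm:backelin}, every $R(dN\w)$ is Koszul.

Finally, the $d$-th Veronese ring of a Koszul algebra $P$ has property $N_d$. This is due to Bruns, Conca, and R\"omer~\cite{BCR}, and we recall the argument. Write $\reg M:=\sup_i(t_i^P(M)-i)$. Let $Z_p$, $Z'_p$, and $H_p$ be the cycles, boundaries, and homology of the Koszul complex $\bigwedge^\bullet P_d\otimes P$. Suppose that $\reg Z_p\le p(d+1)$, as holds for $p=0$. Since $P_d$ kills $H_p$, the module $H_p$ vanishes in degrees at least $p(d+1)+d$. By Lemma~\ref{lem:tor}(2), $\reg H_p\le p(d+1)+d-1$. It follows that $\reg Z'_p\le p(d+1)+d$, and then that $\reg Z_{p+1}\le(p+1)(d+1)$. So the vanishing holds for all $p$. For $p\le d$ and $j\ge2$ it gives $(H_p)_{(p+j)d}=0$, which is property $N_d$. Now take $P=R(N\w)$.
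\end{proof}

\section{Relation to Known Cases}\label{sec:special}

We close by comparing our results with two settings in which layerings can be described by graphs.

\subsection{Flow polytopes}

Let $G=(\CC^*)^h$ act on $R=\CC[x_1,\dots,x_h,u_1,\dots,u_h]$, with $x_j$ scaled by the $j$-th coordinate and $u_j$ by its inverse. Give $u_j$ degree $e_j$ and give every $x_j$ degree $e_{h+1}$. For
\[
\w=(e_{h+1},\dots,e_{h+1},\ b_1e_1+\dots+b_he_h),
\]
the monomials of $R(\w)_k$ are the integer flows on a complete bipartite graph with netflow $k$ at each source and $-kb_j$ at the $j$-th sink. The monomial layerings of type zero are the layerings of~\cite{Berggren}, and the decomposition given there shows that one may take $r_2=0$ in Proposition~\ref{prop:many}. For $K_{3,3}$ the ring is a cubic hypersurface. So $N=1$ does not suffice in Theorem~\ref{thm:koszul}, even for a torus.

\subsection{Points on the line}

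Let $G=\SL_2$ and $R=\CC[x,y]$. For an even number of points of weight one, Kempe's theorem says that $r_2=0$ again suffices. Its proof in~\cite{HMSV} also uses Hall's theorem, after the Pl\"ucker relations have made a graph bipartite. Hering and Howard~\cite{HH} showed that $R(2\w)$ always has a quadratic Gr\"obner basis, which is stronger than being Koszul. Our argument does not produce a Gr\"obner basis, but we expect one to exist in general.

\begin{conj}
There is an integer $N=N(G,R)$ such that, for all $n$ and $\w$, the ideal of $R(N\w)$ has a quadratic Gr\"obner basis in suitable coordinates.
\end{conj}

\end{document}
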